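\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[$K$-instability of polarized del Pezzo surfaces]{A short proof of $K$-instability for polarized del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$K$-stability, cscK metric, del Pezzo surface, flop.}

\begin{document}

\begin{abstract}
Cheltsov and Martinez-Garcia found explicit regions of $K$-unstable polarizations on smooth del Pezzo surfaces of degree at most five. We give a short proof of their theorem that needs no computer algebra. For one of the three types of polarizations, it gives larger regions.
\end{abstract}

\sloppy
\maketitle

We work with projective varieties over the complex numbers.

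\section{Introduction}
\label{section:intro}

$K$-stability provides an algebraic way to rule out constant scalar curvature K\"ahler (cscK) metrics, thanks to the following result.

\begin{theorem*}[Donaldson \cite{D05}]
If $L$ is an ample line bundle on a smooth variety $X$ and $c_1(L)$ contains a cscK metric, then $(X,L)$ is $K$-semistable.
\end{theorem*}

Throughout, $S$ is a smooth del Pezzo surface of degree $d=K_S^2\leqslant 5$, polarized by an ample $\mathbb{Q}$-divisor $L$. The anticanonical class contains a cscK metric by Tian \cite{Tian}, but Ross and Thomas \cite{RT} showed that other polarizations can be $K$-unstable. Cheltsov and Martinez-Garcia \cite{CMG} made this quantitative. In their coordinates, a suitably scaled polarization has the form
\begin{equation}
\label{equation:L}
L\sim_{\mathbb{Q}}-K_S+bB+\sum_{i=1}^{r}a_iF_i
\end{equation}
with rational $b\geqslant 0$ and $0\leqslant a_1\leqslant\cdots\leqslant a_r<1$. The $F_i$ are disjoint $(-1)$-curves, and contracting them gives $\mathbb{P}^2$, $\mathbb{F}_1$ or $\mathbb{P}^1\times\mathbb{P}^1$. This surface is called the \emph{type} of $L$. For $\mathbb{P}^2$-type, one has $r=9-d$ and $b=0$. For the other two types, $r=8-d$ and $B$ is the pull-back of a general fibre of a ruling.

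The purpose of this article is to give a short proof of the main theorem of \cite{CMG}, in the following form.

\begin{theorem}[{cf. \cite[Theorem~1.5]{CMG}}]
\label{theorem:main}
Define $\alpha_d$, $\beta_d$ and $\gamma_d$ by the table
$$
\begin{array}{c|ccccc}
d&1&2&3&4&5\\ \hline
\alpha_d&0.8717&0.8469&0.8099&0.7488&0.6248\\
\beta_d&0.9347&0.9206&0.8985&0.8595&0.7698\\
\gamma_d&0.9305&0.9150&0.8911&0.8480&0.7452
\end{array}
$$
Assume that one of the following holds:
\begin{enumerate}
\item $L$ is of $\mathbb{P}^2$-type and $a_2-a_1\geqslant\alpha_d$;
\item $L$ is of $\mathbb{P}^2$-type and $a_3-a_1\geqslant\beta_d$;
\item $L$ is of $\mathbb{P}^1\times\mathbb{P}^1$-type or $\mathbb{F}_1$-type, and $a_2-a_1\geqslant\gamma_d$.
\end{enumerate}
Then $(S,L)$ is $K$-unstable, and there is no cscK metric in $c_1(L)$.
\end{theorem}

This differs from the statement printed in \cite{CMG} in two ways. First, for $\mathbb{F}_1$-type the bounds there are $0.9347$, $0.9206$, $0.8985$, $0.8595$ and $0.7701$, so (3) is stronger in every degree. Second, $\beta_5$ is printed there as $0.6798$. This is a transposition of digits: that case is deduced from \cite[Lemma~A.2]{CMG}, which is stated and proved with $0.7698$, the rounded positive root of $4x^4-2x^3+18x^2-8x-5$. The value $0.6798$ is established neither there nor here.

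Let us explain what is borrowed and what is new. As in \cite{CMG}, we use the flop slope test configurations of Cheltsov and Rubinstein \cite{CR}, which depend on a curve $Z$ and a number $\lambda$. In \cite{CMG}, one takes $Z=F_1$ and pushes $\lambda$ up to, or close to, the pseudo-effective threshold. This leads to many cases, which depend on the degree and on the list of all $(-1)$-curves. The resulting quartic polynomials, in up to eight variables, are shown to be negative by some sixty pages of machine expansions.

For $\mathbb{P}^2$-type we keep their $Z$ and $\lambda$, and replace the expansions by a term-by-term estimate. For the other two types, we contract $F_2,\ldots,F_r$ and let $Z$ be the middle $(-1)$-curve on the resulting surface of degree $7$. For $\mathbb{F}_1$-type this is a new choice, and it merges the two types. We then define $\lambda$ by a single formula for all degrees, so that no threshold has to be computed. In each case, elementary estimates remove all the variables $a_i$ and $b$. What remains is one numerical evaluation for each entry of the table.

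General tools for arbitrary polarizations have appeared since \cite{CMG}, such as the valuative invariants of Dervan and Legendre \cite{DL} and the existence criterion of Zhang and Zhou \cite{ZZ}. We do not use them, and we use no result of \cite{CMG} or \cite{CR}.

The article is organized as follows. Section~\ref{section:stability} fixes the definitions, and Section~\ref{section:flops} constructs the test configuration. In Section~\ref{section:del-Pezzo} we choose $Z$ and $\lambda$. Theorem~\ref{theorem:main} is proved in Section~\ref{section:estimates}, with the numerical values listed in Appendix~\ref{section:numbers}.

\section{What is $K$-instability?}
\label{section:stability}

A (compactified) \emph{test configuration} of $(S,L)$ is a normal threefold $\mathcal{X}$ with a $\mathbb{G}_m$-action, a flat equivariant morphism $p\colon\mathcal{X}\to\mathbb{P}^1$, and an equivariant $p$-ample $\mathbb{Q}$-line bundle $\mathcal{L}$. Over $\mathbb{P}^1\setminus\{0\}$, the pair $(\mathcal{X},\mathcal{L})$ must be equivariantly isomorphic to the constant family with fibre $(S,L)$, where $\mathbb{G}_m$ acts trivially on $S$. By \cite{Odaka,Wang} (see also \cite[Proposition~6]{LX}), its \emph{Donaldson--Futaki invariant} equals, up to a positive factor,
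\begin{equation}
\label{equation:DF}
\mathrm{DF}(\mathcal{X},\mathcal{L})=\frac{2A}{3L^2}\,\mathcal{L}^3+\mathcal{L}^2\cdot K_{\mathcal{X}/\mathbb{P}^1},
\qquad\text{where } A=-K_S\cdot L>0.
\end{equation}
The pair $(S,L)$ is \emph{$K$-unstable} if this number is negative for some test configuration, and \emph{$K$-semistable} otherwise. By Donaldson's theorem, only the $K$-instability in Theorem~\ref{theorem:main} needs a proof.

\section{Flop slope test configurations}
\label{section:flops}

The construction in this section is due to Cheltsov and Rubinstein \cite{CR}, following \cite{RT}. Its Donaldson--Futaki invariant for an arbitrary polarization appears in \cite[Section~3]{CMG}. We include a direct proof.

\begin{theorem}
\label{theorem:flop}
Let $Z\subset S$ be a $(-1)$-curve, let $\ell=L\cdot Z$, and let $\lambda>0$ be a rational number such that $L-\lambda Z$ is $\mathbb{Q}$-linearly equivalent to an effective divisor. Let $C_1,\ldots,C_k$ be all irreducible curves that intersect $L-\lambda Z$ negatively, and assume that $C_i\cdot Z=1$ for every $i$. Put $c_i=L\cdot C_i$ and
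$$
M=\lambda^3+3\lambda^2\ell-\sum_{i=1}^k(\lambda-c_i)^3.
$$
If $3\lambda(\lambda+\ell)L^2<AM$, then $(S,L)$ is $K$-unstable.
\end{theorem}

\begin{proof}
Take the Zariski decomposition $L-\lambda Z=P+N$ (see \cite[Theorem~2.3.19]{Laz}). Thus $P$ is nef, $N$ is effective, and the components of $N$ are orthogonal to $P$ and have a negative definite intersection matrix. Since $S$ is del Pezzo, they are disjoint $(-1)$-curves. Hence $N=\sum(\lambda-c_i)C_i$.

Let $\pi\colon S\to\overline{S}$ contract the $C_i$. Then $\overline{L}=\pi_*L$ is ample, and $\overline{Z}=\pi(Z)$ is a smooth rational curve with
$$
\overline{Z}^2=k-1,\qquad -K_{\overline{S}}\cdot\overline{Z}=k+1,\qquad \overline{L}\cdot\overline{Z}=\ell+\sum c_i.
$$
Choose a rational $t\in(0,\lambda)$ larger than every $c_i$. As $\overline{L}-\lambda\overline{Z}=\pi_*P$ is nef, the divisor $\overline{L}-t\overline{Z}$ is ample.

Blow up $\overline{S}\times\mathbb{P}^1$ along $\overline{Z}\times\{0\}$, with exceptional divisor $E$. The proper transform $\Gamma_i$ of $\pi(C_i)\times\mathbb{P}^1$ meets $E$ transversally at one point and misses the proper transform $\overline{S}_0$ of $\overline{S}\times\{0\}$. Its normal bundle has degree $-1$. Blow up all the $\Gamma_i$, with exceptional divisors $G_i$, to obtain a smooth threefold $\mathcal{X}$. Omitting pull-backs, put
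$$
\mathcal{L}=\overline{L}-tE-\sum c_iG_i.
$$
The construction is $\mathbb{G}_m$-equivariant, and over $\mathbb{P}^1\setminus\{0\}$ it gives the constant family with fibre $(S,L)$. It is therefore a test configuration if $\mathcal{L}$ is ample on both components of the central fibre.

On $\overline{S}_0\cong\overline{S}$, the divisor $\mathcal{L}$ restricts to $\overline{L}-t\overline{Z}$, which is ample. The other component is the ruled surface $E$ blown up at the $k$ points $\Gamma_i\cap E$. On it, let $Z_0$ be the section cut out by $\overline{S}_0$, let $f$ be a general fibre, and let $f_i$ be the proper transform of the fibre through $\Gamma_i\cap E$. Since $E|_E\equiv-Z_0$, the restriction of $\mathcal{L}$ is numerically equivalent to
$$
tZ_0+\ell f+\sum c_if_i.
$$
This effective divisor has degree $t$ on $f$, degree $t-c_i$ on $f_i$, and positive degree on $Z_0\subset\overline{S}_0$. Every other curve meets its support. So it is ample by the Nakai--Moishezon criterion.

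Among $E$, the $G_i$ and divisors $D$ pulled back from $\overline{S}$, all triple products vanish except for
$$
D\cdot E^2=-D\cdot\overline{Z},\qquad E^3=1-k,\qquad E\cdot G_i^2=-1,\qquad G_i^3=1.
$$
Since $K_{\mathcal{X}/\mathbb{P}^1}=K_{\overline{S}}+E+\sum G_i$, we obtain
\begin{align*}
\mathcal{L}^3&=-3t^2\Big(\ell+\sum c_i\Big)+(k-1)t^3+\sum(3tc_i^2-c_i^3)\\
&=-t^3-3t^2\ell+\sum(t-c_i)^3,\\
\mathcal{L}^2\cdot K_{\mathcal{X}/\mathbb{P}^1}&=(k+1)t^2+2t\Big(\ell+\sum c_i\Big)+(1-k)t^2\\
&\qquad-\sum c_i^2+\sum(c_i^2-2tc_i)=2t(t+\ell).
\end{align*}
As $t\to\lambda$, the invariant \eqref{equation:DF} tends to $2\lambda(\lambda+\ell)-\frac{2AM}{3L^2}<0$.
\end{proof}

\section{Ample divisors and $(-1)$-curves}
\label{section:del-Pezzo}

We now apply Theorem~\ref{theorem:flop} to the divisor \eqref{equation:L}. Put $e_i=1-a_i\in(0,1]$. Any birational morphism $S\to\mathbb{P}^2$ blows up distinct points, no three of them collinear. Given such a morphism, $H$ denotes the pull-back of a line. If it contracts $F_i$ and $F_j$, then $L_{ij}$ denotes the $(-1)$-curve in the class $H-F_i-F_j$.

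\begin{lemma}
\label{lemma:P2}
Let $L$ be of $\mathbb{P}^2$-type, with $a_1\leqslant\frac12$ and $e_2+\cdots+e_r\leqslant 3$. Then $(S,L)$ is $K$-unstable if
\begin{equation}
\label{equation:P2}
A\Big(2-\sum_{i\geqslant 2}e_i^3\Big)>18\sum_{i\geqslant 1}e_i(1-e_i).
\end{equation}
\end{lemma}

\begin{proof}
Here $L\sim_{\mathbb{Q}}3H-\sum e_iF_i$, so that $A=9-\sum e_i$ and $L^2=A+\sum e_i(1-e_i)$. Take $Z=F_1$ and $\lambda=2+a_1$. Then $\lambda+\ell=3$ and
$$
L-\lambda Z\sim_{\mathbb{Q}}\Big(3-\sum_{i\geqslant 2}e_i\Big)(H-F_1)+\sum_{i\geqslant 2}e_iL_{1i}.
$$
Since $H-F_1$ is effective and nef, this class is effective, and it is negative exactly on the curves $L_{1i}$. It has degree $-e_i$ on $L_{1i}$, and $L_{1i}\cdot Z=1$. Thus
$$
\frac{M}{\lambda}=(2+a_1)(5-2a_1)-\frac{1}{\lambda}\sum_{i\geqslant 2}e_i^3\geqslant 10-\frac12\sum_{i\geqslant 2}e_i^3.
$$
Therefore \eqref{equation:P2} gives $AM>9\lambda L^2$, and Theorem~\ref{theorem:flop} applies.
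\end{proof}

Suppose now that $L$ is of one of the other two types, and let $n=r-1=7-d\geqslant 2$. Fix a rational $\varepsilon$ with $e_2\leqslant\varepsilon<\frac{2}{n}$, and put
$$
s=\frac{n\varepsilon}{2},\qquad
T=\binom{n}{2}\max\{2\varepsilon-s,0\}^3,\qquad
W=d+\sum_{i\geqslant 1}a_i^2.
$$
The type will enter only through the notation
$$
(a,\lambda)=
\begin{cases}
(a_1,\ 3+b+a_1-s)&\text{for $\mathbb{P}^1\times\mathbb{P}^1$-type},\\
(-a_1,\ 3+b-s)&\text{for $\mathbb{F}_1$-type}.
\end{cases}
$$
Finally, let $u=\lambda+1-a$ and $\sigma=\sum_{i\geqslant 2}(\varepsilon-e_i)$.

\begin{lemma}
\label{lemma:ruled}
One has $A=2\lambda+1-a+\sigma$, and $(S,L)$ is $K$-unstable if
\begin{equation}
\label{equation:ruled}
3\lambda\Big(\frac{uW}{A}-3-a^2\Big)+(1+a)^3>(2-s)^3+T.
\end{equation}
\end{lemma}

\begin{proof}
Contracting $F_2,\ldots,F_r$ gives the del Pezzo surface of degree $7$, which is $\mathbb{P}^2$ blown up at two points. Its three $(-1)$-curves pull back to $(-1)$-curves $E_1$, $E_2$ and $Z\sim H-E_1-E_2$ on $S$. Label them so that $B\sim H-E_2$. Then $F_1=Z$ for $\mathbb{P}^1\times\mathbb{P}^1$-type, and $F_1=E_1$ for $\mathbb{F}_1$-type. In both cases
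$$
L\sim_{\mathbb{Q}}(\lambda+s)H-(1+a)E_1-(\lambda+s-2)E_2-\sum_{i\geqslant 2}e_iF_i.
$$
This gives the formula for $A$, the equality $\lambda+\ell=u$, and
\begin{multline*}
L-\lambda Z\sim_{\mathbb{Q}}(\lambda-1-a)E_1+(2-s)E_2+sH-\sum_{i\geqslant 2}e_iF_i\\
\sim_{\mathbb{Q}}(\lambda-1-a)E_1+(2-s)E_2+\frac{\varepsilon}{n-1}\sum_{2\leqslant i<j}L_{ij}+\sum_{i\geqslant 2}(\varepsilon-e_i)F_i.
\end{multline*}
The last divisor is effective, so it can be negative only on its components. Its degrees on $E_1$, $E_2$, $L_{ij}$ and $F_i$ are, respectively,
$$
-(\lambda-1-a)<0,\qquad -(2-s)<0,\qquad s-e_i-e_j\geqslant s-2\varepsilon,\qquad e_i>0.
$$
As $E_1\cdot Z=E_2\cdot Z=L_{ij}\cdot Z=1$, we are in the setting of Theorem~\ref{theorem:flop}, with
\begin{align*}
M&\geqslant\lambda^3+3\lambda^2(1-a)-(\lambda-1-a)^3-(2-s)^3-T\\
&=6\lambda u-3\lambda(3+a^2)+(1+a)^3-(2-s)^3-T.
\end{align*}
By \eqref{equation:L}, we have $(L+K_S)^2=-\sum a_i^2$, that is, $L^2=2A-W$. So the condition of Theorem~\ref{theorem:flop} reads $M>6\lambda u-3\lambda uW/A$, and it follows from \eqref{equation:ruled}.
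\end{proof}

\section{Estimating Donaldson--Futaki invariants}
\label{section:estimates}

It remains to deduce \eqref{equation:P2} or \eqref{equation:ruled} from the hypotheses of Theorem~\ref{theorem:main}. Let $x$ be the relevant constant $\alpha_d$, $\beta_d$ or $\gamma_d$, and let $\varepsilon=1-x$.

\begin{proof}[Proof of Theorem~\ref{theorem:main} in cases $(1)$ and $(2)$]
Let $m\in\{1,2\}$ be the number of the case, and let $n=r-m$. The hypothesis says that $e_i\leqslant\varepsilon-a_1$ for the $n$ indices $i>m$. In particular, $a_1<\varepsilon<\frac12$. Also $n\varepsilon<1.2$ if $m=1$, and $n\varepsilon<0.5$ if $m=2$. So Lemma~\ref{lemma:P2} applies, and
$$
A=9-\sum e_i\geqslant 9-m-n\varepsilon+ra_1>6.
$$
Since $1+e_2+e_2^2\geqslant 3e_2$, we get $A(1-e_2^3)\geqslant 18e_2(1-e_2)$. Subtracting this from \eqref{equation:P2} when $m=2$, we see that in both cases it is enough to prove
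\begin{equation}
\label{equation:P2-reduced}
A\Big(3-m-\sum_{i>m}e_i^3\Big)-18\Big(e_1(1-e_1)+\sum_{i>m}e_i(1-e_i)\Big)>0.
\end{equation}

The first bracket is at least $\kappa=3-m-n\varepsilon^3>0$. In the second, $e_1(1-e_1)\leqslant a_1$. Moreover, $y(1-y)$ increases on $[0,\frac12]$, so
$$
e_i(1-e_i)\leqslant(\varepsilon-a_1)(1-\varepsilon+a_1)\leqslant\varepsilon(1-\varepsilon)-a_1(1-2\varepsilon)
$$
for $i>m$. Hence the left hand side of \eqref{equation:P2-reduced} is at least
$$
(9-m-n\varepsilon)\kappa-18n\varepsilon(1-\varepsilon)+a_1\big(r\kappa+18n(1-2\varepsilon)-18\big).
$$
The coefficient of $a_1$ is positive. Indeed, $n(1-2\varepsilon)>1$ unless $(m,d)=(1,5)$, and in that case $r\kappa>7$ and $18n(1-2\varepsilon)>13$. We are left with
\begin{equation}
\label{equation:P2-number}
(9-m-n\varepsilon)(3-m-n\varepsilon^3)>18n\varepsilon(1-\varepsilon),
\end{equation}
which contains no variables and holds by Appendix~\ref{section:numbers}.
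\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main} in case $(3)$]
The hypothesis says that $\varepsilon-e_i=a_i-x\geqslant a_1$ for $i\geqslant 2$. In every degree $\varepsilon\leqslant s<0.26$, so Lemma~\ref{lemma:ruled} applies. In its notation, put
$$
W_0=d+nx^2=7-2s(2-\varepsilon),\qquad\theta=\frac{\lambda+1}{2\lambda+1}.
$$
Expanding $a_i^2=(x+(a_i-x))^2$ and using $n\geqslant 2$, we get
\begin{equation}
\label{equation:gain}
\sigma\geqslant 2|a|,\qquad W\geqslant W_0+2x\sigma+3a^2.
\end{equation}
We also have $x>0.74$, $\lambda\geqslant 3-s>2.74$, $|a|<0.26$ and $\sigma<2s<0.52$. These give
$$
u>3.48,\qquad 2\lambda<A<3\lambda<3u,\qquad 0.5<\theta<0.58.
$$
Finally, $6<W_0<7$, because $2x^2>1$ if $d=5$, and $s<\frac14$ if $d\leqslant 4$.

First we remove $a$ and $\sigma$. By \eqref{equation:gain} and the identity $\theta A=u+\theta\sigma+(1-\theta)a$,
\begin{multline*}
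A\Big(\frac{uW}{A}-a^2+\frac{a}{\lambda}-\theta W_0\Big)\\
\geqslant\sigma\big(2xu-\theta W_0\big)+a\Big(\frac{A}{\lambda}-(1-\theta)W_0\Big)+a^2(3u-A).
\end{multline*}
On the right, the first bracket exceeds $1.48\cdot 3.48-0.58\cdot 7>1$. The second has absolute value less than $2$, since both of its terms lie between $2$ and $4$. The third is positive. As $\sigma\geqslant 2|a|$, the right hand side is non-negative. Since $(1+a)^3\geqslant 1+3a$, it follows that the left hand side of \eqref{equation:ruled} is at least
$$
3\lambda(\theta W_0-3)+1=\frac{3\lambda}{2}(W_0-6)+\frac{3W_0}{2}\cdot\frac{\lambda}{2\lambda+1}+1.
$$
This increases with $\lambda$, so we may replace $\lambda$ by $3-s$. Thus \eqref{equation:ruled} follows from
\begin{equation}
\label{equation:ruled-number}
\frac{3(3-s)(4-s)}{7-2s}\,W_0>26-9s+(2-s)^3+T,
\end{equation}
which again contains no variables and holds by Appendix~\ref{section:numbers}.
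\end{proof}

\appendix

\section{Numerical computations}
\label{section:numbers}

The table lists the two sides of \eqref{equation:P2-number} in cases (1) and (2), where $n=8-d$ and $n=7-d$, respectively. In case (3) it lists the two sides of \eqref{equation:ruled-number}, where $n=7-d$. In the latter, $T=\varepsilon^3$ for $d=5$, $T=\frac38\varepsilon^3$ for $d=4$, and $T=0$ otherwise. Left hand sides are rounded down, and right hand sides are rounded up.
$$
\begin{array}{cc|rrrrr}
\text{case}&d&1&2&3&4&5\\ \hline
&\varepsilon&0.1283&0.1531&0.1901&0.2512&0.3752\\
(1)&\text{left}&14.0988&14.0103&13.8568&13.5468&12.6595\\
&\text{right}&14.0918&14.0034&13.8566&13.5431&12.6590\\ \hline
&\varepsilon&0.0653&0.0794&0.1015&0.1405&0.2302\\
(2)&\text{left}&6.5971&6.5864&6.5664&6.5237&6.3800\\
&\text{right}&6.5919&6.5787&6.5663&6.5211&6.3795\\ \hline
&\varepsilon&0.0695&0.0850&0.1089&0.1520&0.2548\\
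(3)&\text{left}&29.8803&29.7996&29.7018&29.5144&29.0392\\
&\text{right}&29.8733&29.7989&29.7005&29.5134&29.0388
\end{array}
$$

\end{document}
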